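\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asf}{asf}

\title{Tight Bounds on the Average Stretch Factor\\ of Sparse Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the average stretch factor of a geometric graph with few edges can be. Every set of $n$ points in $\R^d$ is known to carry a graph with $O(n)$ edges and average stretch factor $1+O((\log n/n)^{1/(2d+1)})$, and some planar sets force $1+\Omega(n^{-1/2})$ [Dujmovi\'c, Morin and Smid, Discrete Comput.\ Geom., 53]. We close this gap in every fixed dimension $d\ge2$.

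For the worst point set, the optimal value is $1+\Theta(n^{-1/(2d-2)})$, which is $1+\Theta(n^{-1/2})$ in the plane. With $m$ edges it is $1+\Theta(m^{-1/(2d-2)})$, over the whole range from linear to quadratic $m$. For uniformly random points and a linear number of edges, it is $1+\Theta(n^{-1/d})$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$. In a \emph{geometric graph} $G$ on $P$, the vertices are exactly the points of $P$ and each edge $pq$ has length $\|pq\|$, the Euclidean distance between its ends. We write $d_G(s,t)$ for the length of a shortest path from $s$ to $t$, and call $d_G(s,t)/\|st\|$ the \emph{stretch} of this pair. The largest stretch is the \emph{spanning ratio} of $G$ (see~\cite{NS} for a general account).

The cost of a spanning ratio close to $1$ is well understood. To reach $1+\eps$, it suffices to use $O(n/\eps^{d-1})$ edges~\cite{RS}, and some point sets need that many~\cite{LS}. Hence a linear number of edges cannot, in general, bring the spanning ratio down to $1+o(1)$.

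This obstruction may come from a tiny fraction of the pairs. If the source and the target are drawn at random, the relevant quantity is the \emph{average stretch factor}
\[
\asf(G)=\binom n2^{-1}\sum_{\{s,t\}\subseteq P}\frac{d_G(s,t)}{\|st\|}.
\]
Dujmovi\'c, Morin and Smid~\cite{DMS} discovered that a linear number of edges always suffices to make it $1+o(1)$. Their upper and lower bounds differ by a polynomial factor, which left the true rate of convergence open.

\subsection{Contribution}

Our first contribution is the true rate. For any $P$ and any $m\ge n$, we build a graph with $O(m)$ edges and average stretch factor $1+O(m^{-1/(2d-2)})$. Nothing is assumed about the spread or the distribution of $P$. We prove a matching lower bound in every dimension. For graphs of linear size, the exponent in the upper bound improves from $1/5$ to $1/2$ in the plane, and from $1/7$ to $1/4$ in three dimensions. No logarithmic factor remains.

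Our second contribution is the rate for $n$ uniformly random points in a cube, which is $n^{-1/d}$ for graphs of linear size. Thus random sets are as hard as the worst ones in the plane, and strictly easier when $d\ge3$.

Both results are stated formally in Theorem~\ref{t:main}. The routes that we construct serve to bound shortest paths, and we do not claim that they can be followed online.

\subsection{The Average Stretch Factor}

The graph of Dujmovi\'c et al.~\cite{DMS} has $O(n)$ edges and average stretch factor $1+O((\log n/n)^{1/(2d+1)})$. They also give planar sets on which every graph of linear size has average stretch factor $1+\Omega(n^{-1/2})$. We know of no later improvement of either bound. Their construction groups the points into clusters, joins cluster representatives by a dense spanner, and gives each point an edge toward a nearby dense cluster. The \emph{aimed connectors} of Section~\ref{s:graph} refine this last device.

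Averages over pairs have been studied in other models. Abraham, Bartal and Neiman~\cite{ABN} show that every weighted graph has a spanning tree of constant average stretch. Aldous and Kendall~\cite{AK} obtain short average routes in the plane when Steiner points are allowed and the budget is the total length of the network.

\subsection{Routing in Phases}

Routes made of phases also appear in the analysis of $\Theta_6$-graphs on random points by Bose, De~Carufel and Devillers~\cite{BCD}. They cut a route into phases, each of which advances in one direction or stays next to one line. The edges of a phase are compared with their projections, the phases are analyzed separately, and the point where two phases meet only has to be located approximately. With six fixed cones, this yields an expected routing ratio of about $1.16$.

Our routes also have phases, but we let the direction become more accurate as the route gets farther from its endpoint. A route consists of a forward phase from $s$, a forward phase from $t$, and one edge between them. An error of $\alpha$ in the direction of an edge of length $\ell$ costs only $O(\alpha^2\ell)$, so the short edges can be shared by many pairs. This quadratic behaviour also underlies the Euclidean Steiner spanners of~\cite{LS,BT}. Since we cannot create Steiner points, we use the foremost input point of a thin strip in their place.

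\subsection{The Base Graph and Shifted Quadtrees}\label{s:prelim}

The dimension $d\ge2$ is fixed, and hidden constants depend only on $d$ unless we say otherwise. We set
\[
\theta=\frac1{2d-2},\qquad \gamma_0=\frac1{6\sqrt d},
\]
and often use that $\theta\le\frac12$ and $d\le 2d-2$.

We rely on one published result about spanners: every set of $n$ points in $\R^d$ carries a graph $S$ with $O(n)$ edges and spanning ratio at most $2$~\cite{RS,NS}. All the graphs that we build contain $S$. The \emph{detour} of a pair is $\Delta(s,t)=d_G(s,t)-\|st\|$, and in these graphs it is at most $\|st\|$.

To define quadtrees, scale and translate $P$ so that it lies in $[0,\frac13)^d$ and has diameter less than $\frac13$. For $\tau\in\{0,\frac13\}^d$, let $Q_\tau$ be the infinite tree whose nodes at level $i\ge0$ are the half-open dyadic cubes of side $2^{-i}$, translated by $-\tau$, that meet $P$. Let $r_v$ be the diameter of the cube $v$. A pair $\{s,t\}$ is \emph{served at} $v$ if $v$ is the lowest node of its tree that contains both points and $\|st\|\ge\gamma_0r_v$. The following shifting argument is standard (compare~\cite{Chan}).

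\begin{lemma}\label{l:shift}
Every pair is served at a node of one of the $2^d$ trees $Q_\tau$.
\end{lemma}

\begin{proof}
Take the largest $i\ge0$ with $\|st\|<2^{-i}/3$, so that $2^{-i}\le6\|st\|$. The sets $2^{-i}\Z$ and $2^{-i}\Z-\frac13$ are at distance $2^{-i}/3$. In each coordinate, the interval between $s$ and $t$ therefore avoids one of them. Choosing the coordinates of $\tau$ accordingly puts $s$ and $t$ in a common node of diameter at most $6\sqrt d\,\|st\|$.
\end{proof}

\section{Building Blocks for Routing Along a Line}\label{s:blocks}

In this section we connect two separated sets with a small additive error. We first treat sets lying in a thin cylinder, by means of a \emph{forward phase} and a \emph{bridge}. We then combine several cylinders into a \emph{connector}. Points are written $p=(x_p,y_p)\in\R\times\R^{d-1}$.

\subsection{Comparing an Edge with Its Projection}

Fix $s\ne t$ and let $u=(t-s)/\|st\|$. The \emph{excess} of a vector $z$ is
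\[
f(z)=\|z\|-\langle z,u\rangle\in[0,2\|z\|].
\]
The projections of the edges of any path from $s$ to $t$ add up to $\|st\|$. So the length of the path is $\|st\|$ plus the sum of the excesses of its edges.

\begin{lemma}\label{l:excess}
Suppose that $u$ is a positive multiple of $(1,\mu)$, and let $z=\xi(1,\sigma)+(0,\zeta)$ with $\xi\ge0$. Then
\[
f(z)\le\tfrac12\,\xi\,\|(1,\sigma)\|\,\|\sigma-\mu\|^2+2\|\zeta\|.
\]
\end{lemma}

\begin{proof}
The function $f$ is subadditive and positively homogeneous, and $f(0,\zeta)\le2\|\zeta\|$. For $w=(1,\sigma)$ we have $f(w)=\frac12\|w\|\,\bigl\|w/\|w\|-u\bigr\|^2$. On vectors of norm at least $1$, normalization is the projection onto the unit ball, and hence is $1$-Lipschitz. Thus $\bigl\|w/\|w\|-u\bigr\|\le\|\sigma-\mu\|$.
\end{proof}

\subsection{Forward Phase in a Cylinder}\label{s:forward}

Let $\gamma=\frac38\gamma_0$ and $0<\delta\le\beta\le1$. In this subsection and the next, $A$ and $B$ are finite subsets of the cylinder $\{0\le x\le1,\ \|y\|_\infty\le\beta\}$ such that $x_t-x_s\ge\gamma$ for all $s\in A$ and $t\in B$. The \emph{slope} of such a pair is $\mu=(y_t-y_s)/(x_t-x_s)$, and $\|\mu\|_\infty\le2\beta/\gamma$.

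Let $K\ge0$ be the number of integers $k\ge0$ with $32^k\le\beta^2/\delta$. Each level $k\in\{0,\dots,K\}$ has an accuracy $\alpha_k$, a length $\ell_k$ and a width $w_k$:
\[
(\alpha_k,\ell_k,w_k)=
\begin{cases}
\bigl(\beta\,8^{-k},\ \delta\beta^{-2}32^k,\ \delta\,2^{-k}\bigr)&\text{if }k<K,\\
\bigl(\sqrt\delta,\ 2,\ \delta\bigr)&\text{if }k=K.
\end{cases}
\]
For $k<K$ we have $\ell_k\le1$ and $\alpha_k^2\ell_k=\delta2^{-k}$.

For $\sigma\in\alpha_k\Z^{d-1}$, $i\in\Z$ and $j\in\Z^{d-1}$, the \emph{tile} $(\sigma,i,j)$ of level $k$ is the set
\[
\bigl\{(x,y):\ i\ell_k\le x<(i+1)\ell_k,\ \ y-\sigma x\in w_k\bigl(j+[0,1)^{d-1}\bigr)\bigr\}.
\]
The tiles with a given level and slope $\sigma$ partition $\R^d$. The \emph{leader} of a tile that meets $A$ is its point of $A$ with the largest $x$-coordinate, with ties broken in a fixed order.

Consider a pair $(s,t)$ with slope $\mu$. Let $\sigma_k$ be obtained by rounding each coordinate of $\mu$ toward zero to a multiple of $\alpha_k$. The \emph{forward phase} starts at $p_{-1}=s$. For $k=0,\dots,K$, it moves to the leader $p_k$ of the tile of level $k$ and slope $\sigma_k$ that contains $p_{k-1}$. No edge is needed if $p_k=p_{k-1}$. We measure the deviation from the line $st$ by
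\[
o(p)=(y_p-y_s)-\mu(x_p-x_s),
\]
which vanishes at $s$ and at $t$.

\begin{lemma}\label{l:forward}
The edges of a forward phase have total excess $O(\delta)$, and $\|o(p_K)\|=O(\sqrt\delta)$. The forward phases of all pairs in $A\times B$ together use $O(|A|+\beta^d\delta^{-(2d-2)})$ distinct edges.
\end{lemma}

\begin{proof}
By the choice of the leader,
\[
p_k-p_{k-1}=\xi(1,\sigma_k)+(0,\zeta)\qquad\text{with }0\le\xi\le\ell_k\text{ and }\|\zeta\|_\infty\le w_k.
\]
Moreover $\|\sigma_k-\mu\|_\infty\le\alpha_k$ and $\|\sigma_k\|=O(\beta)$. By Lemma~\ref{l:excess}, this step has excess $O(\alpha_k^2\ell_k+w_k)$. This is $O(\delta2^{-k})$ for $k<K$ and $O(\delta)$ for $k=K$. The step changes $o$ by $O(\alpha_k\ell_k+w_k)$, which is $O(\sqrt{\delta2^{-k}})$ for $k<K$ and $O(\sqrt\delta)$ for $k=K$. Summing over $k$ proves the first two claims.

We now count edges. The first step is determined by $s$ and $\sigma_0$. We have $\alpha_0\ge\beta$, since $K=0$ means $\sqrt\delta>\beta$. So there are $O(1)$ possible slopes $\sigma_0$, and $O(|A|)$ first steps.

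For $k\ge1$, step $k$ is determined by $\sigma_k$ and the tile used at level $k-1$. We have $\alpha_{k-1}\le8\alpha_k$. This is clear for $k<K$, and for $k=K$ it follows from
\[
\alpha_{K-1}^2\le32\,\beta^2\,32^{-K}<32\,\delta.
\]
As $\|\sigma_k-\sigma_{k-1}\|_\infty\le\alpha_k+\alpha_{k-1}$, each tile of level $k-1$ leaves $O(1)$ choices for $\sigma_k$.

It remains to count the tiles used at a level $k<K$. There are $O((\beta/\alpha_k)^{d-1})$ possible slopes and $O(1/\ell_k)$ values of $i$. Since $\|y-\sigma_kx\|=O(\beta)$ in the cylinder, there are $O((\beta/w_k)^{d-1})$ values of $j$. Up to a constant, the product is
\[
8^{(d-1)k}\cdot\frac{\beta^2}{\delta\,32^k}\cdot\Bigl(\frac{\beta2^k}{\delta}\Bigr)^{d-1}
=\frac{\beta^{d+1}}{\delta^{d}}\,2^{-k}\,16^{(d-2)k}
\le2^{-k}\,\frac{\beta^{d}}{\delta^{2d-2}},
\]
where we used $16^k\le32^k\le1/\delta$. Summing over $k$ completes the proof.
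\end{proof}

\subsection{Joining Two Phases}

We run the mirror image of the forward phase from $t$. It uses the same tiles and the same slopes $\sigma_k$, but the leader of a tile is now its point of $B$ with the smallest $x$-coordinate. Let $q_K$ be the point where it ends. When its edges are traversed toward $t$, Lemma~\ref{l:forward} applies to them with $B$ in place of $A$. The route from $s$ to $t$ consists of the first phase, the \emph{bridge} $p_Kq_K$, and the second phase reversed.

\begin{lemma}\label{l:bridge}
Every route has length $\|st\|+O(\delta)$. The routes of all pairs in $A\times B$ together use $O(|A|+|B|+\beta^d\delta^{-(2d-2)})$ distinct edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:forward}, only the bridges need to be considered. Write $q_K-p_K=\xi(1,\sigma)$, with $\gamma\le\xi\le1$. Then $\sigma-\mu=(o(q_K)-o(p_K))/\xi$ has norm $O(\sqrt\delta)$. By Lemma~\ref{l:excess}, the bridge has excess $O(\delta)$.

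The bridge is determined by the two tiles $(\sigma_K,0,j)$ and $(\sigma_K,0,j')$ of level $K$ whose leaders it joins. The values of $y-\sigma_Kx$ at its two ends differ by $\xi(\sigma-\sigma_K)$. This vector has norm $O(\sqrt\delta)$, and also $O(\beta)$. So the numbers of choices for $\sigma_K$, for $j$, and then for $j'$ are at most a constant times
\[
\Bigl(\frac{\max(\beta,\sqrt\delta)}{\sqrt\delta}\Bigr)^{d-1},\qquad
\Bigl(\frac\beta\delta\Bigr)^{d-1},\qquad
\Bigl(\frac{\min(\beta,\sqrt\delta)}{\delta}\Bigr)^{d-1}.
\]
Their product is $(\beta/\delta)^{2d-2}\le\beta^d\delta^{-(2d-2)}$.
\end{proof}

\subsection{Routing Toward a Small Ball}

The next lemma is all that we need from this section. Its second term decreases when the targets are concentrated near one point.

\begin{lemma}\label{l:connector}
Let $U\subseteq P$ have diameter at most $r$, let $z\in U$, and let $\beta,\delta\in(0,1]$. Let $N\subseteq A\subseteq U$ be such that every point of $A$ is within distance $\delta r$ of $N$. There is a set of
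\[
O\bigl(|N|+\beta\,\delta^{-(2d-2)}\bigr)
\]
edges, called a \emph{connector}, whose union with $S$ gives $\Delta(s,t)=O(\delta r)$ for all $s\in A$ and $t\in U$ with $\|tz\|\le\beta r$ and $\|st\|\ge\gamma_0r$.
\end{lemma}

\begin{proof}
Scale so that $r=1$, and let $\beta_0=\gamma_0/16$. If $\delta>\beta_0$, then $S$ alone is enough, so assume $\delta\le\beta_0$. If $\beta>\beta_0$, cover $U$ by $O(1)$ balls of radius $\beta_0$ centered in $U$ and treat each ball separately. So we may also assume $\beta\le\beta_0$.

If $\beta\le\delta$, join every point of $N$ to $z$. A route goes from $s$ to a nearest point of $N$ in $S$, then to $z$, then to $t$ in $S$. Its length is at most $\|st\|+6\delta$.

Now let $\delta<\beta\le\beta_0$. Let $B$ be a maximal $\delta$-separated subset of the points of $U$ within distance $\beta$ of $z$, so that $|B|=O((\beta/\delta)^d)$. Using $S$, we can replace $s$ by a point $s'\in N$ and $t$ by a point $t'\in B$, each at distance at most $\delta$, for an extra length $O(\delta)$. We have $\|s'z\|\ge\gamma_0-\delta-\beta\ge14\beta_0$, so we discard the points of $N$ that are closer than this to $z$.

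Split the remaining points $p\in N$ into $O(\beta^{-(d-1)})$ classes, so that in each class the vectors $(p-z)/\|pz\|$ are within distance $\beta$ of a common unit vector $e$. For one class, take the $x$-axis through $z$ in direction $-e$. The class and $B$ lie within distance $\beta$ of this axis, and their $x$-coordinates span an interval of length at most $1$. For $p$ in the class and $q\in B$,
\[
x_q-x_p\ge(1-\beta)\|pz\|-\beta\ge6\beta_0=\gamma.
\]
Thus Lemma~\ref{l:bridge} applies to the class and $B$, and gives routes with additive error $O(\delta)$. Over all classes, the number of edges is at most a constant times
\[
|N|+\beta^{-(d-1)}\bigl((\beta/\delta)^d+\beta^d\delta^{-(2d-2)}\bigr)\le|N|+2\beta\,\delta^{-(2d-2)}.\qedhere
\]
\end{proof}

\section{A Sparse Graph for an Arbitrary Point Set}\label{s:graph}

Fix $m\ge n$ and let $\eps=m^{-\theta}$, so that $\eps^{-(2d-2)}=m$. The graph $G$ is the union of $S$ and of connectors placed at the nodes of the $2^d$ quadtrees. We describe them for one tree. The pairs may be spread over as many as $n$ scales, so we cannot afford an accurate connector at every scale. Each node receives instead a rough connector for all its pairs, and an accurate one for the pairs whose target is close to a distinguished point.

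\subsection{Heavy Paths}

We use the heavy path decomposition~\cite{ST}. For each node, choose a child containing the largest number of points and call it \emph{heavy}. The other children are \emph{light}. Following heavy children partitions the nodes into infinite \emph{heavy paths}. The cubes of a heavy path $\pi$ shrink to a point $z_\pi\in P$, which we also denote by $z_v$ for any $v\in\pi$.

The \emph{weight} $W_\pi$ is the fraction of $P$ that lies in the top node of $\pi$. Let $L_v$ be the set of points in the light children of $v$, and let $a_v=|L_v|/n$. Every point of the top node of $\pi$, other than $z_\pi$, belongs to $L_v$ for exactly one $v\in\pi$. Hence
\begin{equation}\label{e:mass}
\sum_{v\in\pi}a_v\le W_\pi .
\end{equation}

\begin{lemma}\label{l:weights}
For every $c>0$, we have $\sum_\pi W_\pi^{1+c}\le(1-2^{-c})^{-1}$.
\end{lemma}

\begin{proof}
The sum is the average over $p\in P$ of $\sum W_\pi^c$, taken over the heavy paths whose top node contains $p$. These top nodes are nested. A light child holds at most half of the points of its parent, so each of their weights is at most half of the previous one.
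\end{proof}

\subsection{The Connectors}

For a heavy path $\pi$ and a node $v\in\pi$ with $L_v\ne\emptyset$, set
\[
b_v=a_vW_\pi^{1/2}\le1,\qquad \delta_\pi=\eps\,W_\pi^{-3/4}\ge\eps .
\]
We apply Lemma~\ref{l:connector} up to twice, with $U=P\cap v$, $r=r_v$ and $z=z_\pi$.

\paragraph{General connector.}
If $mb_v\ge1$, take $A=U$, $\beta=1$ and $\delta=(mb_v)^{-\theta}$. Let $N$ be a maximal $\delta r_v$-separated subset of $U$. Since $|N|=O(\delta^{-d})=O(mb_v)$, this connector has $O(mb_v)$ edges. Every pair served at $v$ then satisfies
\begin{equation}\label{e:general}
\Delta(s,t)/\|st\|=O(\eps\,b_v^{-\theta}).
\end{equation}
If $mb_v<1$, we add nothing, and~\eqref{e:general} holds because of $S$.

\paragraph{Aimed connector.}
If $\delta_\pi\le1$, let $h_\pi$ be the least integer $h\ge1$ with $2^{-h}\le\delta_\pi$, so that $2^{h_\pi}\le2/\delta_\pi$. Let $N_v$ be the set of points $z_C$, where $C$ ranges over the nodes that are $h_\pi$ levels below $v$ and contained in a light child of $v$. Take $A=L_v$, $N=N_v$, $\beta=b_v$ and $\delta=\delta_\pi$. This connector has $O(|N_v|+mb_v)$ edges. Every pair served at $v$ with $s\in L_v$ and $\|tz_\pi\|\le b_vr_v$ then satisfies
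\begin{equation}\label{e:aimed}
\Delta(s,t)/\|st\|=O(\delta_\pi).
\end{equation}
If $\delta_\pi>1$, we add nothing and set $N_v=\emptyset$. Again~\eqref{e:aimed} holds because of $S$.

\begin{lemma}\label{l:size}
The graph $G$ has $O(m)$ edges.
\end{lemma}

\begin{proof}
By~\eqref{e:mass} and Lemma~\ref{l:weights}, $\sum_vb_v\le\sum_\pi W_\pi^{3/2}=O(1)$. So it suffices to prove that $\sum_v|N_v|=O(m)$. Call a node $v\in\pi$ \emph{thick} if $a_v\ge W_\pi^{5/4}$, and \emph{thin} otherwise.

By~\eqref{e:mass}, there are at most $W_\pi^{-1/4}$ thick nodes on $\pi$. If $\delta_\pi\le1$, each of them has
\[
|N_v|\le2^{dh_\pi}=O\bigl(\delta_\pi^{-(2d-2)}\bigr)=O\bigl(mW_\pi^{3/2}\bigr).
\]
Thick nodes therefore contribute $O(m\sum_\pi W_\pi^{5/4})=O(m)$.

For thin nodes, we count the incidences $(p,v)$ with $v$ thin and $p\in N_v$. Let $v'$ be the lowest thin node with $p\in L_{v'}$. At most $n$ incidences have $v=v'$. In any other incidence, $v'$ is contained in a light child of $v$, so the top node of its heavy path $\pi'$ is strictly below $v$. Say that $v'$ is $j\ge0$ levels below this top node and that $v$ is $k\ge1$ levels above it. The triple $(\pi',j,k)$ determines $v$ and $v'$, and we bound $|N_v\cap L_{v'}|$ in two ways.

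First, $v'$ is thin, so $|N_v\cap L_{v'}|\le nW_{\pi'}^{5/4}\le mW_{\pi'}^{5/4}$.

Second, let $\pi$ be the heavy path of $v$, and consider a point $z_C\in N_v\cap L_{v'}$, with $C$ as in the definition of $N_v$. From $C$ downward, this point always lies in the heavy child. Hence $v'$ is a proper ancestor of $C$. The number of possible nodes $C$ is thus at most
\[
2^{d(h_\pi-j-k)}\le(2/\eps)^d\,2^{-d(j+k)}=O\bigl(m\,2^{-(j+k)}\bigr).
\]

Raising the first bound to the power $\frac9{10}$ and the second to the power $\frac1{10}$ gives
\[
|N_v\cap L_{v'}|=O\bigl(m\,W_{\pi'}^{9/8}\,2^{-(j+k)/10}\bigr).
\]
By Lemma~\ref{l:weights}, the sum over all triples $(\pi',j,k)$ is $O(m)$.
\end{proof}

\section{Probabilistic Analysis}

We first bound the expected stretch in $G$ when $P$ is arbitrary and only the pair is random. We then show that a simpler graph does at least as well when the points are random too.

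\subsection{Stretch of a Random Pair}

\begin{lemma}\label{l:pair}
The graph $G$ of Section~\ref{s:graph} satisfies $\asf(G)=1+O(\eps)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:shift}, it suffices to fix one quadtree and to show that the sum of $\Delta(s,t)/\|st\|$ over the pairs that it serves is $O(\eps n^2)$. Consider a pair served at a node $v$ of a heavy path $\pi$. Its two points lie in different children of $v$, so we can name them so that $s\in L_v$. The pair is \emph{near} if $\|tz_\pi\|\le b_vr_v$, and \emph{far} otherwise.

At most $n^2W_\pi^2$ pairs are served on $\pi$. By~\eqref{e:aimed} and Lemma~\ref{l:weights}, the near pairs contribute
\[
O\Bigl(n^2\sum_\pi W_\pi^2\,\delta_\pi\Bigr)=O\Bigl(\eps n^2\sum_\pi W_\pi^{5/4}\Bigr)=O(\eps n^2).
\]

In a far pair we have $t\ne z_\pi$, so $t\in L_{v'}$ for a node $v'\in\pi$ that is $j\ge0$ levels below $v$. Both $t$ and $z_\pi$ lie in $v'$. Thus $b_vr_v<\|tz_\pi\|\le2^{-j}r_v$, and $b_v<2^{-j}$. Since also $b_v\le W_\pi^{3/2}$, we obtain
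\[
b_v\le\bigl(W_\pi^{3/2}\bigr)^{5/6}\bigl(2^{-j}\bigr)^{1/6}=W_\pi^{5/4}\,2^{-j/6}.
\]
Using $\theta\le\frac12$ and $b_v\le1$, it follows that
\[
a_vb_v^{-\theta}\le a_vb_v^{-1/2}=W_\pi^{-1/2}\,b_v^{1/2}\le W_\pi^{1/8}\,2^{-j/12}.
\]
The node $v'$ and the integer $j$ determine $v$, and at most $n^2a_va_{v'}$ pairs correspond to them. By~\eqref{e:general}, \eqref{e:mass} and Lemma~\ref{l:weights}, the far pairs contribute
\[
O\Bigl(\eps n^2\sum_\pi\sum_{v'\in\pi}a_{v'}\sum_{j\ge0}W_\pi^{1/8}\,2^{-j/12}\Bigr)
=O\Bigl(\eps n^2\sum_\pi W_\pi^{9/8}\Bigr)=O(\eps n^2).\qedhere
\]
\end{proof}

\subsection{Stretch in a Random Point Set}

Let $P$ consist of $n\ge3$ independent uniform points in $[0,1]^d$. In this subsection, $\ell_k=2^kn^{-1/d}$ and $\kappa=\frac d2+\frac14$. Give each point an independent integer \emph{rank}, which is at least $k$ with probability $2^{-\kappa k}$ for every $k\ge0$. The graph $H$ consists of $S$ and, for each $k\ge0$, of all edges of length at most $6\ell_k$ between points of rank at least $k$.

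\begin{lemma}\label{l:random}
The expected number of edges of $H$ is $O(n)$, and $\E[\asf(H)]=1+O(n^{-1/d})$.
\end{lemma}

\begin{proof}
Level $k$ adds $O(n^22^{-2\kappa k}\ell_k^d)=O(n2^{-k/2})$ edges in expectation, which proves the first claim.

For the second claim, condition on the positions of two points $s$ and $t$. We show that $\E[\Delta(s,t)]=O(\ell_0)$. This is enough, because $1/\|st\|$ has bounded expectation when $d\ge2$. If $\|st\|<3\ell_0$, we use $S$. Otherwise, let $K$ be the largest integer with $3\ell_K\le\|st\|$.

For $0\le k\le K$, let $I_k$ be the part of the segment $st$ at distance between $\ell_k$ and $\frac54\ell_k$ from $s$. Among the other $n-2$ points, let $p_k$ be the point of rank at least $k$ that is closest to $I_k$, and let $\tau_k\ell_k$ be its distance to $I_k$. If there is no such point with $\tau_k<\frac18$, we say that level $k$ \emph{fails}, and we set $p_k=s$ and $\tau_k=\frac18$.

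For $\tau<\frac18$, the $\tau\ell_k$-neighbourhood of $I_k$ contains at least $1/(8\tau)$ disjoint open balls of radius $\tau\ell_k$ centered on $I_k$. A constant fraction of each ball lies in the cube. Hence, for a constant $c>0$,
\[
\mathbb{P}[\tau_k>\tau]\le\exp\bigl(-c\,2^{(d-\kappa)k}\,\tau^{d-1}\bigr).
\]
Since $2(d-\kappa)/(d-1)=1+\theta$, integration gives $\E[\ell_k\tau_k^2]=O(\ell_02^{-\theta k})$. Define $q_k$ and $\tau'_k$ in the same way starting from $t$, and follow the sequence
\[
s,\ p_0,\ \dots,\ p_K,\ q_K,\ \dots,\ q_0,\ t.
\]

The first and last steps are made in $S$ and have excess $O(\ell_0)$. Suppose that neither level $k$ nor level $k+1$ fails. Then $p_kp_{k+1}$ is an edge of $H$. Its projection on $t-s$ is at least $\ell_k/4$, and its orthogonal component has length at most $\ell_k(\tau_k+2\tau_{k+1})$. By Lemma~\ref{l:excess}, its excess is $O(\ell_k(\tau_k^2+\tau_{k+1}^2))$. If one of the two levels fails, we use $S$ for this step. The excess is then $O(\ell_k)$, which satisfies the same bound.

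The steps between the points $q_k$ are symmetric. As $3\ell_K\le\|st\|<6\ell_K$, the same argument bounds the excess of the step from $p_K$ to $q_K$ by $O(\ell_K(\tau_K^2+\tau_K'^2))$. By linearity of expectation, the expected total excess is $O(\ell_0\sum_k2^{-\theta k})=O(\ell_0)$.
\end{proof}

\section{Lower Bounds}

The first bound extends the planar one of~\cite{DMS} to all dimensions and to larger numbers of edges. It uses two facing grids, a familiar source of lower bounds for spanners~\cite{BT}. A disconnected graph has infinite average stretch factor.

\begin{lemma}\label{l:lower}
There is a constant $c>0$ such that, for every $n\ge2$, some set of $n$ points has the following property. For $1\le m\le cn^2$, every graph on this set with at most $m$ edges has average stretch factor $1+\Omega(m^{-\theta})$.
\end{lemma}

\begin{proof}
Let $k=\lfloor(n/2)^{1/(d-1)}\rfloor$ and $M=k^{d-1}\ge n/2^d$. Place a copy of the grid $\{0,\frac1k,\dots,\frac{k-1}k\}^{d-1}$ in each of the hyperplanes $x=0$ and $x=1$. Place the remaining points anywhere else in these hyperplanes.

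Take $s$ in the first grid and $t$ in the second, so that $\|st\|\le\sqrt d$. Every vector $z$ parallel to the hyperplanes has excess at least $c_1\|z\|$, where $c_1=1-\sqrt{1-1/d}$. A path from $s$ to $t$ contains an edge $pq$ with $x_p=0$ and $x_q=1$, and it is no shorter than the polygonal line $s,p,q,t$. So its length is at least
\[
\|st\|+c_1(\|sp\|+\|qt\|).
\]

Let $\rho=\frac13(2m)^{-\theta}$. If $c$ is small enough, then $\rho\ge1/k$, and a ball of radius $\rho$ contains at most $(3\rho k)^{d-1}$ points of either grid. For a given edge $pq$, the number of pairs $(s,t)$ with $\|sp\|\le\rho$ and $\|qt\|\le\rho$ is therefore at most $(3\rho)^{2d-2}M^2=M^2/(2m)$. Hence at least $M^2/2=\Omega(n^2)$ pairs have stretch at least $1+c_1\rho/\sqrt d$.
\end{proof}

\begin{lemma}\label{l:lower-random}
Fix $C\ge1$, and let $P$ consist of $n$ independent uniform points in $[0,1]^d$, with $n$ large. With probability at least $0.95$, every graph on $P$ with at most $Cn$ edges has average stretch factor $1+\Omega(n^{-1/d})$. The hidden constant depends on $C$ and $d$.
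\end{lemma}

\begin{proof}
Choose $\phi>0$ so that every circular cone of half-angle $2\phi$ with its apex in the cube covers at most a fraction $1/(32C)$ of the cube. Apply Hoeffding's inequality at each point of $P$, for a fixed finite set of axes that approximates every direction within angle $\phi$. With probability $1-o(1)$, every cone of half-angle $\phi$ with its apex in $P$ contains at most $n/(16C)$ other points.

Call a point \emph{crowded} if another point lies within distance $c_2n^{-1/d}$ of it. For a small constant $c_2>0$, the expected number of crowded points is at most $n/100$. So with probability at least $0.96$ there are at most $n/4$ of them.

Suppose that both events hold, and consider a graph with at most $Cn$ edges. At least $n/2$ vertices have degree at most $4C$, and at least $n/4$ of these are not crowded. For such a vertex $s$, at least $n-1-n/4\ge n/2$ targets $t$ make an angle larger than $\phi$ with every edge leaving $s$. The first edge of any path from $s$ to such a target has excess at least $(1-\cos\phi)\,c_2n^{-1/d}$. Since $\|st\|\le\sqrt d$, the claim follows.
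\end{proof}

\section{Wrap Up}

For a point set $P$, let $\eps^*(P,m)$ be the smallest value of $\asf(G)-1$ over all geometric graphs $G$ on $P$ with at most $m$ edges.

\begin{theorem}\label{t:main}
For every $d\ge2$, there are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item For every set $P$ of $n\ge2$ points in $\R^d$ and every $m\ge Cn$, we have $\eps^*(P,m)=O(m^{-1/(2d-2)})$.
\item For every $n\ge2$, some set $P$ of $n$ points in $\R^d$ has $\eps^*(P,m)=\Omega(m^{-1/(2d-2)})$ whenever $1\le m\le cn^2$.
\item If $P$ consists of $n$ independent uniform points in $[0,1]^d$ and $n$ is large, then $\eps^*(P,Cn)=\Theta(n^{-1/d})$ with probability at least $0.9$.
\end{enumerate}
The resulting orders of $\eps^*$ are collected below, next to the earlier bounds.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Point set & Edges & Bounds of~\cite{DMS} & Order of $\eps^*$\\\hline
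Worst case, $d=2$ & $Cn$ & $\Omega(n^{-1/2})$, \ $O((\log n/n)^{1/5})$ & $n^{-1/2}$\\\hline
Worst case, $d\ge3$ & $Cn$ & $\Omega(n^{-1/2})$, \ $O((\log n/n)^{1/(2d+1)})$ & $n^{-1/(2d-2)}$\\\hline
Worst case, $d\ge2$ & $Cn\le m\le cn^2$ & & $m^{-1/(2d-2)}$\\\hline
Uniform, $d\ge2$ & $Cn$ & & $n^{-1/d}$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Take $C$ at least as large as the constant hidden in Lemma~\ref{l:size}, and run the construction of Section~\ref{s:graph} with $m/C\ge n$ in place of $m$. The graph has at most $m$ edges, and Lemma~\ref{l:pair} gives the first statement. The second statement is Lemma~\ref{l:lower}.

For the third, apply Markov's inequality to the number of edges of $H$ and to $\asf(H)-1$. By Lemma~\ref{l:random}, if $C$ is large enough, then with probability at least $0.95$ the graph $H$ has at most $Cn$ edges and $\asf(H)=1+O(n^{-1/d})$. Lemma~\ref{l:lower-random} gives the matching lower bound with probability at least $0.95$.
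\end{proof}

\begin{remark}
Equivalently, an average stretch factor of $1+\eps$ requires $\Theta(n+\eps^{-(2d-2)})$ edges on the worst point set, for $0<\eps\le1$ and as long as this quantity is at most a small constant times $n^2$. The accuracy is paid for once, whereas a spanning ratio of $1+\eps$ can cost $\Theta(\eps^{-(d-1)})$ edges per point.
\end{remark}

\end{document}
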